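\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ncal}{\mathcal{N}}

\begin{document}

\title{Limiting Page curve and sharp decoupling time in the trilinear model of black hole evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole mode coupled to a succession of fresh radiation modes by a trilinear Hamiltonian has been found numerically, for up to 50 quanta, to decouple and to follow a Page-like entropy curve. We solve this model asymptotically for a large number $n$ of initial quanta and time slices of any fixed length. For all $n$ outside a set of density zero, we prove that the entropy after $N$ slices is $\frac{N}{N+1}\sqrt{(\ln^2n-\pi^2N)_+}+o(\ln n)$, uniformly in $N$. The curve thus reaches the largest possible height to leading order and does not depend on the slice length. Unless that length lies in a countable resonant set, decoupling into the vacuum takes place abruptly after $(\ln n)^2/\pi^2$ slices. The evolution is treated exactly, with no random unitaries and no undepleted-pump approximation.
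\end{abstract}

\maketitle

If the evaporation discovered by Hawking~\cite{Hawking} is unitary, the entanglement between a black hole and its radiation has to grow at first and disappear in the end. Page~\cite{Page} obtained such a curve from the statistics of random pure states. Hayden and Preskill~\cite{HP} related the release of information to decoupling, the loss of all correlation between the black hole and a reference system (see~\cite{Dupuis} for the one-shot theory). These arguments leave the interaction unspecified, and so cannot say when a given Hamiltonian completes the transfer.

The simplest candidate interaction replaces the classical pump of a parametric amplifier by a quantized mode. With a single pair of radiation modes it produces oscillations~\cite{NB,Alsing}. Br\'adler and Adami~\cite{BA} supplied a fresh pair in every time slice, and their numerical evaluation for $n\le50$ quanta showed both decoupling and a Page-like curve (reviewed in~\cite{Adami}). Alsing and Fanto~\cite{AF} described this model analytically, at the price of replacing the emission law of each slice by a truncated geometric distribution. Page curves have also been computed for free fermions~\cite{Kehrein}, and the repeated depletion of a pump by one pair of modes has recently been resummed~\cite{XR}. To our knowledge, neither the shape of the curve nor the decoupling time of the model of Ref.~\cite{BA} has been determined for large $n$. Here we determine both, with complete proofs.

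Let $a$ annihilate black hole quanta, and let $b_i,c_i$ be the two radiation modes of slice $i$, which start in the vacuum. The slice applies
\begin{equation}
W^{(i)}=\exp\big[\theta\,(ab_i^\dagger c_i^\dagger-a^\dagger b_ic_i)\big],\qquad \theta=r_0\Delta t>0,
\end{equation}
where $r_0$ is the coupling and $\Delta t$ the slice length. On the states $\ket{k-m}_a\ket{m,m}_{b_ic_i}$, $0\le m\le k$, a change of phases turns $W^{(i)}$ into $e^{-i\theta J_k}$. The matrix $J_k$ is real, symmetric and tridiagonal, with zero diagonal and $\bra{m+1}J_k\ket{m}=(m+1)\sqrt{k-m}$. A black hole at level $k$ emits $m$ pairs with probability
\begin{equation}
p_k(m)=|\bra{m}e^{-i\theta J_k}\ket{0}|^2 .
\end{equation}
The radiation records every $m$. For the input $\ket{n}_a$, the black hole state after $N$ slices is therefore diagonal, and its diagonal is the law of the Markov chain $X_N$ that starts at $n$ and jumps from $k$ to $k-m$ with probability $p_k(m)$. Let $H_n(N)$ be its entropy in natural units, and put
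\begin{equation}
N_*=(\ln n)^2/\pi^2 .
\end{equation}

Our result is the following. \emph{Fix $\theta>0$. There is an exceptional set of integers, of density zero, such that as $n\to\infty$ outside this set}
\begin{align}
\sup_{N\ge0}\Big|\frac{H_n(N)}{\ln n}-\frac{N}{N+1}\sqrt{(1-N/N_*)_+}\Big|&\to0,\label{page}\\
\sup_{N\ge0}\Big|\frac{\ln(1+X_N)}{\ln n}-\sqrt{(1-N/N_*)_+}\Big|&\to0\quad\text{in probability}.\label{mass}
\end{align}
\emph{For any prescribed $A_0$, the set can be chosen to have $O(x/\ln^{A_0}x)$ elements below $x$. Suppose also that $\theta/\pi$ is transcendental. Let the levels $0,\dots,n$ of the black hole be maximally entangled with a reference $R$, and let $\rho_{Ra}(N)$ be the joint state after $N$ slices. Then for each $\eta>0$, as $n\to\infty$ through all integers,}
\begin{equation}\label{dec}
\big\|\rho_{Ra}(N)-\rho_R\otimes\ket{0}\!\bra{0}\big\|_1\to
\begin{cases}2,&N\le(1-\eta)N_*,\\ 0,&N\ge(1+\eta)N_*.\end{cases}
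\end{equation}
The condition on $\theta$ holds for every rational value, including the values $1/15$ and $1/25$ used in Ref.~\cite{BA}.

A heuristic picture explains these formulas. During one slice the pump is depleted and refilled many times. If the phases of this motion were random, $\ln m$ would be uniform between $0$ and $\ln k$. The largest of $N$ such variables accounts for the factor $N/(N+1)$. Rare bursts with $m$ comparable to $k$ would lower $\ln k$ by $\pi^2/(2\ln k)$ per slice on average, which accounts for the square root. The phases are in fact deterministic, and the chain could linger at levels where they happen to align. We exclude this in four steps, (A)--(D), from which Eqs.~(\ref{page})--(\ref{dec}) then follow.

For a large level $k$ we write
\begin{equation}
L=\ln k,\qquad E=(\ln L)^2,\qquad w=\lceil\sqrt k\,e^{E}\rceil .
\end{equation}
A quantity is \emph{negligible} if it is smaller than every power of $1/L$; an example is $e^{-E/2}$. The \emph{window} at $k$ is the set $\{k+2\nu:0\le\nu<w\}$, and $\av{f}_k$ is the mean of a function $f$ over it. We fix a number $A\ge20$. Constants $C$ and implied constants may depend on $\theta$ and $A$.

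We begin with the spectrum. Define
\begin{equation}
\gamma(\varepsilon)=\mathrm{Im}\ln\Gamma\big(\tfrac12+\tfrac i2\varepsilon\big),\qquad
\Theta(\varepsilon)=\tfrac12\varepsilon\ln 8k-\gamma(\varepsilon).
\end{equation}
For $|\varepsilon|\le7E$ we have $\Theta'=L/2+O(\ln E)$. Hence the equation $\Theta(\varepsilon_j)=\pi j$ defines $\varepsilon_j$ in this range for all $j$ in $I=\{j\in\mathbb Z+k/2:|j|\le LE\}$. Next put
\begin{equation}
\mu(l)=\frac{\Gamma(\frac{l+1}2)}{\sqrt2\,\Gamma(\frac l2+1)},\qquad
\tau_m=\sqrt k\,\mu(m)^2\mu(k-m),\qquad
\tanh z_m=\frac1{\sqrt{k+1}\,\mu(k-m)},
\end{equation}
with $z_{k+1}=0$. We shall use $\mu(l)\mu(l+1)=1/(l+1)$ and $\mu(l)^{-2}=l+\frac12+O(\frac1{l+1})$. For $E^2\le m\le k$ and $l=k-m$ these imply that $\tau_m$ is of order $\sqrt k/(m\sqrt{l+1})$, and that $z_m=\frac12\ln[4k/(m+\frac12)]+O(m/k)$.

\medskip
(A) \emph{For each $j\in I$, the matrix $J_k/\sqrt k$ has an eigenvalue $\varepsilon_j+O(k^{-0.6})$. Its normalized eigenvector satisfies $v_j(0)^2\le C/L$ and, for $m\ge E^2$,}
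\begin{equation}\label{vec}
v_j(m)=\Ncal_j\sqrt{\tau_m}\,\big[\cos(\tfrac{\pi m}2+\varepsilon_jz_m-\pi j)+O(E^3m^{-2}+k^{-1/2})\big],\qquad
\Ncal_j^2=\tfrac2L\big[1+O(E^4/L)\big].
\end{equation}
\emph{The remaining eigenvectors carry a negligible part of the weight of $\ket0$.}
\medskip

Quantization rules of this form are known near unstable equilibria~\cite{CP,VuNgoc}, in particular for the Jaynes--Cummings~\cite{BCD} and second-harmonic~\cite{Nougmanov} Hamiltonians. We give a direct derivation, because we need the eigenvectors as well as an error smaller than $k^{-1/2}$.

Since $\tau_m\tau_{m+1}=k/[(m+1)^2(k-m)]$, the substitution $\psi_m=\sqrt{\tau_m}\,u_m$ turns $J_k\psi=\sqrt k\,\varepsilon\psi$ into
\begin{equation}\label{rec}
u_{m-1}+u_{m+1}=\varepsilon\tau_mu_m,\qquad u_{-1}=0,
\end{equation}
with the eigenvalue condition $u_{k+1}=0$. Let $|\varepsilon|\le7E$ and $m\ge E^2$. The product identity for $\mu$ gives
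\[
\tanh(z_{m-1}-z_{m+1})=\frac{\sqrt{k+1}\,\mu(l)}{k+1-l(l+1)\mu(l)^2},
\]
and shows that the second difference of $\tanh z_m$ is $2\mu(l)[l+\frac12-\mu(l)^{-2}]/\sqrt{k+1}$. Using $m(l+1)\ge k$, we obtain
\begin{equation}\label{zdiff}
z_{m-1}-z_{m+1}=\tau_m[1+O(m^{-2}+k^{-1})],\qquad
z_{m-1}+z_{m+1}-2z_m=O\big(m^{-2}+k^{-1/2}(l+1)^{-3/2}\big).
\end{equation}
The sequence $e_m=i^me^{i\varepsilon z_m}$ obeys
\[
e_{m-1}+e_{m+1}=2i^me^{i\varepsilon(z_{m-1}+z_{m+1})/2}\sin[\varepsilon(z_{m-1}-z_{m+1})/2].
\]
By Eq.~(\ref{zdiff}), its defects $d_m=e_{m-1}+e_{m+1}-\varepsilon\tau_me_m$ satisfy $\sum_{m'\ge m}|d_{m'}|\le CE^3(m^{-2}+L/k)$. Write a real solution of the recurrence as $(u_m,u_{m+1})=\mathrm{Re}[\zeta_m(e_m,e_{m+1})]$. This parametrization is uniformly nonsingular because $e_{m+1}/e_m=i+o(1)$, and so $|\zeta_m-\zeta_{m-1}|\le C|d_m||\zeta_{m-1}|$. There is consequently a constant $\zeta$ with
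\begin{equation}\label{wkb}
u_m=\mathrm{Re}(\zeta e_m)+O\big(|\zeta|E^3(m^{-2}+L/k)\big).
\end{equation}

To find $\zeta$ when $\psi_0=1$, consider the limiting recurrence in which $\tau_m$ is replaced by $\mu(m)^2$. Equation~(\ref{wkb}) holds for it too, without the term $L/k$, if we take $z_m=\frac12\ln[4k/(m+\frac12)]$. Its solution is $P_m(\varepsilon)/\mu(m)$, where the Meixner--Pollaczek polynomials $P_m$ are generated by
\[
\sum_mP_m(\varepsilon)y^m=(1+y^2)^{-1/2}e^{\varepsilon\arctan y}.
\]
Darboux's method~\cite{Szego} at the singularities $y=\pm i$ gives, for fixed $\varepsilon$,
\[
\sqrt m\,P_m=B\cos\big(\tfrac{\pi m}2-\tfrac\varepsilon2\ln2m+\gamma(\varepsilon)\big)+o(1),\qquad B^2=\tfrac2\pi\cosh\tfrac{\pi\varepsilon}2 .
\]
The limiting constant is therefore $\zeta=Be^{-i\Theta(\varepsilon)}$. Cauchy's estimate on $|y|=1-1/(m+2)$ also gives $P_m^2\le C(m+1)B^2$, since $|\mathrm{Re}\arctan y|\le\pi/4$ in the unit disk.

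All transfer matrices of the limiting recurrence have norm $k^{o(1)}$: they are bounded above $m=E^2$, and at most $e^{CE\ln E}$ below it. For $m\le k/2$ we have $\tau_m=\mu(m)^2[1+O((m+1)/k)]$. By Duhamel's formula, the true and limiting solutions thus differ by at most $k^{-2/3+o(1)}$ for $m\le2k^{1/3}$. Matching them at two consecutive sites near $k^{1/3}$ yields
\begin{equation}\label{u}
u_m/B=\cos\big(\tfrac{\pi m}2+\varepsilon z_m-\Theta(\varepsilon)\big)+O(E^3m^{-2}+k^{-0.6}),\qquad E^2\le m\le k+1 .
\end{equation}
At $m=k+1$ the cosine equals $\sin(\Theta-\pi k/2)$. A sign change therefore gives an eigenvalue within $O(k^{-0.6})$ of each $\varepsilon_j$, and every eigenvalue with $|\varepsilon|\le6E$ lies that close to some $\varepsilon_j$. Two eigenvalues cannot lie near the same $\varepsilon_j$, since their eigenvectors would be almost parallel.

In the norm $\sum_m\tau_mu_m^2$, the sites $m<E^2$ contribute $O(E^4B^2)$. The other sites have $\sum\tau_m=L+O(\ln E)$, and there the squared cosine is $\frac12$ plus an alternating term whose weighted sum is $O(1)$. The norm is thus $B^2[L/2+O(E^4)]$, which proves Eq.~(\ref{vec}) and the bound on $v_j(0)$. Finally, the entries of $J_k/\sqrt k$ are nonnegative and bounded by those of the two-mode squeezing generator, whose vacuum amplitude at time $t$ is $1/\cosh t$. Comparing moments gives $\bra0\cosh(J_k/\sqrt k)\ket0\le1/\cos1$. The weight of $|\varepsilon|>6E$ is therefore $O(e^{-6E})$, and (A) is proved.

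We now let the level run through the window at $k$, keeping the index set $I$ fixed. Each $\varepsilon_j$ changes by at most $k^{-1/2+o(1)}$, and each $v_j$ changes in norm by a negative power of $k$. The latter follows from Duhamel's formula for $m\le k^{1/3}$ and from Eq.~(\ref{vec}) for $k^{1/3}<m\le k-k^{3/4}$, while the remaining sites carry weight $O(k^{-1/8})$. The second derivative of $\sqrt k\,\varepsilon_j$ with respect to $k$, at fixed $j$, is $O(Ek^{-3/2})$. We can therefore linearize the phases and write, with a negligible $\ell^1$ error,
\begin{equation}\label{amp}
p_{k+2\nu}(m)\simeq\Big|\sum_{j\in I}v_j(0)v_j(m)e^{-i\phi_j}\Big|^2,\qquad
\phi_j=\theta\sqrt k\,\varepsilon_j+\frac{\theta\nu\omega_j}{\sqrt k},\qquad
\omega_j=\varepsilon_j+2\partial_L\varepsilon_j .
\end{equation}
For $m\ge E^2$ the right side is at most $CE^2\tau_m$. It follows that, apart from a negligible total probability,
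\begin{equation}\label{env}
k-m\ge ke^{-E}\qquad\text{and}\qquad p_k(m)\le e^E/(1+m).
\end{equation}
For $m\ge e^{\sqrt L}$, again with a negligible $\ell^1$ error, Eq.~(\ref{amp}) becomes
\begin{equation}\label{G}
p_{k+2\nu}(m)\simeq\tau_m|G(z_m)|^2,\qquad G(z)=\sum_{j\in I}g_je^{-i\phi_j}\cos\varepsilon_jz ,
\end{equation}
when $k-m$ is even. Sines replace the cosines when $k-m$ is odd. Here $g_j=\pm v_j(0)\Ncal_j=O(1/L)$ and $\sum g_j^2=(2/L)[1+O(E^4/L)]$. In particular $|G|\le CE$ and $|G'|\le CE^2$.

To control the frequencies, put $\Lambda=\ln8k$, $q=2\pi/\Lambda$ and $x=qj$, so that $\varepsilon_j$ solves $\varepsilon=x+2\gamma(\varepsilon)/\Lambda$. The odd function $\gamma$ is analytic for $|\mathrm{Im}\,\varepsilon|<1$. Solving by contraction in the rectangle $|\mathrm{Im}\,x|\le\frac12$, $|\mathrm{Re}\,x|\le8E$, and using $\partial_L\varepsilon=-\varepsilon/(\Lambda-2\gamma')$, we find
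\begin{equation}\label{omega}
\omega=x+2[\gamma(x)-x]/\Lambda+O(L^{-2+o(1)}).
\end{equation}
By Cauchy's estimates, this expansion may be differentiated any fixed number of times for real $|x|\le7E$, with the same error. Note also that $\omega_{-j}=-\omega_j$.

The $\omega_j$ are thus separated by at least $q/2$, and the cross terms of Eq.~(\ref{amp}) are negligible after averaging over the window. Let $\Delta(k)$ be the mean of $\min\{E,\ln[k/(k-m)]\}$ under $p_k$. We insert Eq.~(\ref{vec}) into the diagonal terms $\sum_jv_j(0)^2v_j(m)^2$, and the alternating part of the squared cosine drops out as before. What remains is a Riemann sum, which gives
\begin{equation}\label{drift}
\av{\Delta}_k=\frac{1+o(1)}L\int_0^1\frac{-\ln(1-y)}{y\sqrt{1-y}}\,dy=\frac{\pi^2+o(1)}{2L}.
\end{equation}
The integral equals $\sum_{r\ge0}(r+\frac12)^{-2}=\pi^2/2$.

Equation~(\ref{drift}) is an average with equal weights, whereas the chain weights each level by the time it spends there. To compare the two we must show that the phases very rarely align.

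\medskip
(B) \emph{There is a $\kappa\in(0,\frac12)$ with the following property. Let $F(j)$ be $\omega_j$, $\omega_{j+h}+\omega_j$ or $\omega_{j+h}-\omega_j$, where $h$ is an integer with $|h|\le\sqrt L$, nonzero in the last case. For any coefficients $|\beta_j|\le1$ that do not depend on $\nu$,}
\begin{equation}\label{weyl}
\Big|\sum_{j\in I}\beta_je^{i\theta\nu F(j)/\sqrt k}\Big|\le L^{1-\kappa}
\end{equation}
\emph{for all but a fraction $L^{-A-3}$ of the values $0\le\nu<w$.}
\medskip

We follow Vinogradov's method for exponential sums. His mean value theorem, in the sharp form of Ref.~\cite{BDG}, concerns the system $\sum_{r=1}^s(y_r^p-y_{s+r}^p)=0$ for $1\le p\le d$. It states that the number of integer solutions with $1\le y_r\le D$ is $O(D^\eta[D^s+D^{2s-d(d+1)/2}])$ for every $\eta>0$. We take $d=8\lceil A+7\rceil$, $s=d(d+1)/2$ and $D=\lfloor L^{1/(2d+2)}\rfloor$, so that this number is $O(D^{s+1})$.

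For $p\ge2$ the function $\gamma^{(p)}$ is bounded and real analytic, and by Stirling's series it is asymptotic to a nonzero multiple of $x^{1-p}$. Consider the set of $|x|\le7E$ where $|\gamma^{(p)}(x)|<L^{-1/4}$ for some $2\le p\le d+1$. It is covered by $O(1)$ intervals of length $O(L^{-\kappa_d})$, for some $\kappa_d>0$. Cut $I$ into blocks $j_0+1,\dots,j_0+D$. Discard the incomplete block and the blocks for which $x_0=qj_0$ lies in this set. This removes $O(L^{1-\kappa_d}+D)$ terms. On any other block, Eq.~(\ref{omega}) gives
\begin{align*}
F=\omega_{j+h}+\omega_j:&\quad F'=2q[1+o(1)],\quad F^{(p)}=\frac{4q^p}\Lambda\big[\gamma^{(p)}(x_0)+O(L^{-1/2})\big]\quad(p\ge2),\\
F=\omega_{j+h}-\omega_j:&\quad F^{(p)}=\frac{2hq^{p+1}}\Lambda\big[\gamma^{(p+1)}(x_0)+O(L^{-1/2})\big]\quad(p\ge1).
\end{align*}
The case $F=\omega_j$ is half of the first line with $h=0$. In every case, for $1\le p\le d$, we have $|F^{(p)}(j_0)|\ge L^{-d-3}$, and $|F^{(p+1)}|\le CL^{-3/4}|F^{(p)}(j_0)|$ throughout the block.

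Expand the $2s$-th absolute moment of the block sum over $\nu$. Its terms have frequencies $\theta\Omega/\sqrt k$, with
\[
\Omega=\sum_{r=1}^s[F(j_0+y_r)-F(j_0+y_{s+r})].
\]
Suppose that $(y_r)$ does not solve Vinogradov's system, and let $p$ be the first degree at which it fails. The $p$-th Taylor term of $\Omega$ is then at least $|F^{(p)}(j_0)|/p!$ in modulus. The remainder is smaller by a factor $O(D^{d+1}L^{-3/4})=o(1)$. Hence $L^{-d-4}\le|\Omega|\le CE$, and the term averages to $O(L^{d+4}e^{-E})$, which is negligible. The moment is therefore $O(D^{s+1})$.

By Markov's inequality, the block sum exceeds $D^{3/4}$ for a fraction $O(D^{1-s/2})=O(L^{1-d/8})$ of the values of $\nu$. There are fewer than $L^2$ blocks. Outside a fraction $L^{-A-3}$, the whole sum is thus $O(LED^{-1/4}+L^{1-\kappa_d}+D)$. This proves (B).

Call a level $k$ \emph{regular} if, for every $\alpha\in[0,1]$ and each parity, the probability under $p_k$ that $m\le k^\alpha$ and $m$ has that parity is within $L^{-\kappa/3}$ of $\alpha/2$.

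\medskip
(C) \emph{The irregular levels make up a fraction $O(L^{-A})$ of the window at $k$.}
\medskip

The parity operator $(-1)^m$ anticommutes with $J_k$. The probabilities of even and odd $m$ at level $k+2\nu$ therefore differ by $\bra0e^{2i\theta J_{k+2\nu}}\ket0\simeq\sum_jv_j(0)^2e^{2i\phi_j}$. By (B) with $h=0$, this is $O(L^{-\kappa})$ for all but a fraction $L^{-A-3}$ of the window.

For $\alpha\ge L^{-1/2}$, Eqs.~(\ref{zdiff}) and (\ref{G}) express the probability of $m>k^\alpha$ with a given parity as $\frac12\int_{-Y}^Y|G|^2dz$, up to a negligible error, where $Y=(1-\alpha)L/2+O(1)$. For each $\delta>0$, Selberg's construction~\cite{Vaaler} provides even integrable functions $\chi_-\le1_{[-Y,Y]}\le\chi_+$ with $\int\chi_\pm=2Y\pm2\pi/\delta$. Their transforms $\hat\chi(\varepsilon)=\int\chi(z)e^{i\varepsilon z}dz$ vanish for $|\varepsilon|\ge\delta$. We take $\delta=L^{\kappa/2-1}$, so that $|\hat\chi_\pm|\le CL$. For either function,
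\[
\frac12\int\chi|G|^2dz=\frac14\sum_{j,j'}g_jg_{j'}e^{-i(\phi_j-\phi_{j'})}\big[\hat\chi(\varepsilon_j-\varepsilon_{j'})\pm\hat\chi(\varepsilon_j+\varepsilon_{j'})\big],
\]
where the sign distinguishes cosines from sines. The terms $j=j'$ of the first summand give $(1-\alpha)/2+O(L^{-\kappa/2})$. Every other nonzero term has $j'=j+h$ or $j'=h-j$ with $|h|\le CL^{\kappa/2}$. For each $h$ these terms form a sum of type (\ref{weyl}) with coefficients $O(1/L)$. By (B) they total $O(L^{-\kappa/2})$, outside a fraction $O(L^{-A-2})$ of the window. A union bound over the multiples $\alpha$ of $1/L$, together with monotonicity in $\alpha$, proves (C).

We can now turn window averages into averages along the chain. Call a jump from $k$ \emph{long} if $m>M=\sqrt k\,e^{2E}$, and \emph{short} otherwise. Split the transition operator, acting on functions, as $P=K+Q$, where $K$ contains the short jumps and $Q$ the long ones. Let $g(k)=K^{\lceil E\rceil}1(k)$ be the probability that the first $\lceil E\rceil$ jumps are all short. The symbol $[f_-,f_+]$ will stand for some number in that interval.

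\medskip
(D) \emph{Let $0\le f\le1$, and suppose that $f_-\le\av{f}_{k'}\le f_+$ whenever $L-3E^2\le\ln k'\le L$. Then for $r\le3E$ and $E\le r'\le2E$,}
\begin{align}
Qf(k)&=Q1(k)\,[f_-,f_+]+\text{negligible},\label{D1}\\
\av{K^rf}_k&=2^{-r}(1+o(1))[f_-,f_+]+O(L^{-A}),\label{D2}\\
P^{r'}f(k)&=(1+o(1))[f_-,f_+]+O\big(g(k)+L^{1-A}\big).\label{D3}
\end{align}
\emph{For Eq.~(\ref{D1}) the hypothesis is needed only for $k'\ge ke^{-E}$, and for Eq.~(\ref{D2}) only for $k'\ge k/2$.}
\medskip

For Eq.~(\ref{D1}) we may restrict to $M<m\le k-ke^{-E}$, by Eq.~(\ref{env}). In this range, changing $m$ by at most $2w$ changes both $\ln\tau_m$ and $z_m$ by $O(e^{-E})$. Partition the landing levels of each parity into windows, starting from the lowest level. Each window has at most $w$ terms, and the leftover levels have probability $O(E^2w/M)$. By Eq.~(\ref{G}), the landing distribution is constant on each window up to a negligible total error. This proves Eq.~(\ref{D1}).

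For Eq.~(\ref{D2}), observe that a window shifted downward by at most $2M$ is again a window, up to a negligible fraction of its terms. First consider the jumps with $m\le m_0=\sqrt k\,e^{-E}$. Cut the window into cells of $\lceil\sqrt k\,e^{-E/2}\rceil$ consecutive terms, dropping a negligible remainder. By Eq.~(\ref{amp}), the emission law is constant on each cell up to a negligible $\ell^1$ error. Up to a negligible fraction of its terms, a cell is unchanged by an even shift $m\le m_0$, and is moved down by one by an odd shift. If the cell contains a regular level, each of these two kinds of jump has probability $\frac14+O(L^{-\kappa/3})$. By (C), these jumps contribute
\[
\big(\tfrac14+O(L^{-\kappa/3})\big)\big(\av{f}_k+\av{f}_{k-1}\big)+O(L^{-A})
\]
to $\av{Kf}_k$.

The other short jumps have $m_0<m\le2M$, where $\sum\tau_m=O(E)$. For each such $m$, statement (B) bounds the right side of Eq.~(\ref{amp}) by $CL^{-2\kappa}\tau_m$ outside a fraction $L^{-A-3}$ of the window. On that fraction we use the bound $CE^2\tau_m$. These jumps thus contribute between $0$ and $CEL^{-2\kappa}f_++O(L^{-A})$. Altogether,
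\[
\av{Kf}_k=\big(\tfrac12+O(L^{-\kappa/3})\big)[f_-,f_+]+O(L^{-A}),
\]
and this uses the hypothesis only for $k'\ge k-2M$. Iteration gives Eq.~(\ref{D2}), because $EL^{-\kappa/3}\to0$.

Finally, decompose according to the last long jump:
\[
P^{r'}=K^{r'}+\sum_{r<r'}P^{r'-r-1}QK^r .
\]
By Eq.~(\ref{env}), $\ln k$ falls by at most $2E^2$ during these steps, apart from a negligible probability. Let $\pi_r$ be the probability that jump number $r'-r$ is long. Equations~(\ref{D1}) and (\ref{D2}) give
\[
P^{r'}f(k)=(1+o(1))\Big(\sum_{r<r'}2^{-r}\pi_r\Big)[f_-,f_+]+O\big(g(k)+L^{1-A}\big).
\]
The special case $f=1$ determines the sum in parentheses, and Eq.~(\ref{D3}) follows. This proves (D).

We next define the exceptional set. Let $\Bcal$ consist of the levels that are irregular or have $g(k)>L^{-5}$. Equation~(\ref{D2}) gives $\av{g}_k=O(L^{-A})$, and with (C) this gives $\av{1_\Bcal}_k=O(L^{5-A})$. Let $\varrho(k)$ be the probability that the chain started at $k$ visits $\Bcal$, time zero included, before making a long jump. Then $\varrho\le g+\sum_{r<\lceil E\rceil}K^r1_\Bcal$, and (D) yields
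\begin{equation}\label{avoid}
\av{\varrho}_k=O(L^{5-A}),\qquad Q\varrho(k)=O(L^{5-A}).
\end{equation}
We call $n$ exceptional if $\varrho(n)>1/\ln n$. Such integers make up a fraction $O(L^{6-A})$ of every window, so there are $O(x\ln^{6-A}x)$ of them below $x$. Since $A$ is arbitrary, this is the size we claimed.

To prove Eq.~(\ref{mass}) we run the chain in stages. A stage that starts at level $k$ lasts $T=\lceil L^{7/4}\rceil$ slices. Count time from its start, and keep $L$, $E$ and $r'=\lceil E\rceil$ at their initial values. Let $\xi_t=\min\{E,\ln(X_t/X_{t+1})\}$, and let $t_*$ be the first time at which $X_t\in\Bcal$ or $\ln X_t<L-L^{4/5}$. For $t<t_*$, Eqs.~(\ref{drift}) and (\ref{D3}) give
\begin{equation}
\mathbb E[\xi_{t+r'}\,|\,X_0,\dots,X_t]=\frac{\pi^2+o(1)}{2L}.
\end{equation}
Here we applied (D) to the mean truncated decrement divided by $E$; the small change of cutoff from level to level has a negligible effect by Eq.~(\ref{env}).

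Put $\xi'_t=\xi_{t+r'}$ for $t<t_*$, and $\xi'_t=\pi^2/(2L)$ otherwise. Subtract from $\xi'_t$ its conditional mean given $X_0,\dots,X_t$. The resulting variables have variance $O(E/L)$, and they are uncorrelated at separations greater than $r'$. Their sum over $t<T$ therefore has variance $O(E^2L^{3/4})$. Chebyshev's inequality, with deviation $L^{0.7}$, shows that with probability at least $1-L^{-1/2}$,
\begin{equation}\label{cheb}
\sum_{t<T}\xi'_t=\big(\tfrac{\pi^2}2+o(1)\big)L^{3/4}.
\end{equation}

We say that the stage fails if Eq.~(\ref{cheb}) is violated, or if one of two events occurs at a time $t<\min(t_*,T)$. The first is a decrement larger than $E$. The second is a long jump after which the chain reaches $\Bcal$ without another long jump. By Eqs.~(\ref{env}) and (\ref{avoid}), the failure probability is $O(L^{-1/2})$.

Start from a nonexceptional $n$ and fix a large $L_0$. Begin a new stage as long as $\ln X\ge L_0$ and the preceding stage, if there was one, lowered $\ln X$ by at least $L^{3/4}$. The failure probabilities then sum to $O(\int_{L_0}^\infty L^{-5/4}dL)=O(L_0^{-1/4})$. Suppose that no stage fails, and that $\Bcal$ is not visited before the first long jump; the latter holds with probability at least $1-1/\ln n$.

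On this event we claim that $t_*>T$ in every stage. A first visit to $\Bcal$ would be preceded by a last long jump, and the stage containing that jump would have failed. A drop of $L^{4/5}$ is impossible as well, since
\[
\sum_{t<\min(t_*,T)}\xi_t\le r'E+\sum_{t<T}\xi'_t=O(L^{3/4}).
\]
Each stage thus lowers $\ln X$ by $(\frac{\pi^2}2+o(1))L^{3/4}$, and lowers $\ln^2X$ by $(1+o(1))\pi^2T$. These errors are uniformly small when $L_0$ is large. The chain is monotone, and a stage lasts $o(N_*)$ slices. Letting $n\to\infty$ and then $L_0\to\infty$ proves Eq.~(\ref{mass}).

The argument gives two further facts, each with probability at least $1-O(L_0^{-1/4})-1/\ln n$. The chain visits only regular levels until it falls below $e^{L_0}$. It does fall below $e^{L_0}$, within $(1+\eta/2)N_*$ slices if $L_0$ is large enough for the given $\eta$.

We turn to the entropy. Fix $r$, and let $S$ be the number of quanta lost in $r$ slices from a large level $k$. One of the $r$ jumps is at least $S/r$. Convolving the bound (\ref{env}) therefore shows that the law of $S$ is at most $e^{CrE}/(1+S)$, apart from a negligible mass. The values whose probability exceeds twice this bound then have negligible total probability. Consequently the Shannon entropy of $S$ is at least $\mathbb E\ln(1+S)-o(L)$. Gibbs' inequality, applied with the distribution proportional to $1/(1+S)$ on $\{0,\dots,k\}$, gives the reverse bound. For all large $k$ we thus have
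\begin{equation}\label{ent}
H(S)=\mathbb E\ln(1+S)+o(L).
\end{equation}

Now let $N\ge r$ and $N/N_*\to x<1$. With probability tending to one, the levels $X_{N-r},\dots,X_N$ are regular and have logarithms $(\sqrt{1-x}+o(1))\ln n$. By the definition of regularity, the last $r$ values of $\ln(1+m)/(\sqrt{1-x}\,\ln n)$ converge jointly to independent uniform variables on $[0,1]$. The maximum of these has mean $r/(r+1)$, and $\ln(1+S)$ differs from the largest $\ln(1+m)$ by at most $\ln r$. Equation~(\ref{ent}) gives
\begin{equation}\label{low}
H_n(N)\ge H(X_N|X_{N-r})=\Big(\frac r{r+1}\sqrt{1-x}+o(1)\Big)\ln n .
\end{equation}
For $N=r$ the first relation is an equality, which proves Eq.~(\ref{page}) for bounded $N$. If $N\to\infty$, we may take $r$ arbitrarily large in Eq.~(\ref{low}). In the other direction, Eq.~(\ref{mass}) confines $X_N$ to $n^{\sqrt{(1-x)_+}+o(1)}$ values with probability $1-o(1)$, and $X_N\le n$ always. This gives the matching upper bound, and also covers $1\le x\le\infty$. Every sequence $N=N(n)$ has a subsequence of one of these types, so Eq.~(\ref{page}) holds uniformly in $N$.

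It remains to empty the last few levels. Every eigenvector of $J_k$ has a nonzero first component. For $k\ge1$, the equality $p_k(0)=1$ would therefore force $\theta(\lambda-\lambda')\in2\pi\mathbb Z$ for two distinct eigenvalues $\lambda,\lambda'$. Eigenvalues of $J_k$ are algebraic numbers, so this is impossible when $\theta/\pi$ is transcendental. The time needed to reach the vacuum from below $e^{L_0}$ then has a finite mean, bounded independently of $n$. For nonexceptional $n$ we conclude that $\Pr(X_N=0)$ tends to $0$ if $N\le(1-\eta)N_*$, and to $1$ if $N\ge(1+\eta)N_*$. Some restriction on $\theta$ is needed for every input to evaporate: $p_1(0)=\cos^2\theta$, so the state $\ket1$ never decays at $\theta=\pi$. This is the analogue of a micromaser trapping state~\cite{FJM}.

For an arbitrary input on $R$ and $a$, let $p_{\rm vac}$ be the probability of finding the black hole empty after $N$ slices. The quantity $a^\dagger a+\sum_ib_i^\dagger b_i$ is conserved. Hence $p_{\rm vac}$ is the average of $\Pr(X_N=0\,|\,X_0=k)$ over the number distribution of the input. Measuring the vacuum projector gives the lower bound, and the gentle measurement lemma~\cite{Winter} the upper bound, in
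\begin{equation}
2(1-p_{\rm vac})\le\big\|\rho_{Ra}(N)-\rho_R\otimes\ket0\!\bra0\big\|_1\le3\sqrt{1-p_{\rm vac}} .
\end{equation}
For the maximally entangled input, $k$ is uniform on $\{0,\dots,n\}$. All but a vanishing fraction of these $k$ are nonexceptional and have $\ln k=(1+o(1))\ln n$. This proves Eq.~(\ref{dec}) and completes the proof. By Uhlmann's theorem, the radiation then holds the entanglement with $R$, all $\log_2(n+1)$ qubits of it, with fidelity tending to one.

Equations~(\ref{page}) and (\ref{mass}) show that for $1\ll N<N_*$ the entropy agrees, to leading order, with the logarithm of the number of quanta that remain. The black hole is then as entangled as its size permits. This is Page's prediction for an old black hole, obtained here from a fixed interaction. The rising branch is much shorter than the falling one, since it lasts only $o(N_*)$ slices. Evaporation proceeds through rare bursts and is exponentially faster than it would be at a constant emission rate per slice, which requires $N$ to be proportional to $n$.

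The order of limits matters. If $\theta\to0$ at fixed $n$, then $p_k(1)=k\theta^2+O(\theta^4)$, and larger jumps have probability $O(\theta^4)$. In that limit $X_N$ is binomial with survival probability $e^{-N\theta^2}$, and the entropy never exceeds $\frac12\ln n+O(1)$. The curve at fixed slice length is twice as high and has a different shape, so it cannot be inferred from the continuum limit.

We close with the limits of the result. It is asymptotic, with errors that vanish slowly, and makes no quantitative prediction for $n\le50$. At fixed $\theta$ and large $n$ the gain $\theta\sqrt n$ of a slice is large, so the emission is far from that of a semiclassical Hawking pair. We do not know whether the exceptional values of $n$ in Eqs.~(\ref{page}) and (\ref{mass}) actually occur. We also make no claim about the other multilinear interactions for which Ref.~\cite{BA} expects similar behavior. Finally, as in that work, the information is transferred to the modes $b$ and $c$ jointly, and the result does not imply that it can be recovered from outside the horizon alone.

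\end{document}
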